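\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\skel}{\operatorname{skel}}
\newcommand{\PD}{\mathrm{PD}}

\title{\bfseries The Poisson--Delaunay limit of random polyhedra\\ in horoballs by a first moment estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The facets of the convex hull of a Poisson process in a horoball of $\HH^d$ project to a tessellation of $\RR^{d-1}$. Besau, Gusakova and Th\"ale proved that in the critical low-intensity regime this tessellation converges locally to a Poisson--Delaunay tessellation, and that its typical cell and all its face intensities converge as well. We give a short proof of these statements for all $d\ge2$. After coupling the models by rescaling heights, the Mecke equation and dominated convergence show that the expected number of cells by which the two tessellations differ in a bounded window tends to zero. The proof also gives convergence in total variation of the typical face of every dimension.
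\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction and overview}

\subsection{Background and motivation}

Convex hulls of random points have been a central topic of stochastic geometry since the work of R\'enyi and Sulanke \cite{RS}, see \cite[Chapter~8]{SW}. Usually the points are drawn from a compact convex set. Besau, Gusakova and Th\"ale \cite{BGT} replaced this set by a horoball of hyperbolic space. In the upper halfspace model, they take a Poisson process of hyperbolic intensity $\gamma$ above height $\lambda$, form its geodesic convex hull, and project the facets vertically. The result is a stationary simplicial tessellation $\cD_{\gamma,\lambda}$ of $\RR^{d-1}$. Their main result is that $\cD_{\lambda^{d-1},\lambda}$ tends, as $\lambda\downarrow0$, to the Delaunay tessellation of a Poisson process of intensity $1/(d-1)$. The convergence holds locally under a coupling \cite[Theorem~11]{BGT}, for the cell intensity \cite[Theorem~8]{BGT}, for the typical cell \cite[Corollary~13]{BGT} and for all face intensities \cite[Corollary~14]{BGT}.

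In \cite{BGT} each of these four assertions has its own argument. Local convergence is deduced from a general limit theorem for Poisson--Laguerre tessellations, which Gusakova and in Wolde-L\"ubke \cite{GiWL26} proved by coupling and stabilisation. The limit of the cell intensity comes from an exact integral formula. For $d\ge3$ this takes a seven-step asymptotic analysis of a hypergeometric function and a singular integral over simplices, and $d=2$ is computed separately. The typical cell is then handled by a transfer result from \cite{GKT24}, and the lower-dimensional faces by angle sums. The reason for treating the intensity separately is that two tessellations may agree in a window with high probability and yet differ, on the exceptional event, by very many small cells.

\subsection{Overview of the argument}

We estimate the expected \emph{number} of cells by which the tessellations differ in a window. Once this number is known to tend to zero (Proposition~\ref{prop:key}), all four assertions follow by counting (Theorem~\ref{thm:main}).

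The estimate itself is elementary. If heights are measured in units of $\lambda$, the Poisson process no longer depends on $\lambda$. Only the region that has to be empty for $d$ given points to span a cell does. This region converges as $\lambda\downarrow0$, and its measure grows at least linearly in the diameter of the cell, uniformly in $\lambda$. These are the two hypotheses of the dominated convergence theorem for the integral supplied by the Mecke equation. We use no result of \cite{BGT,GiWL26,GKT24}, only the textbook facts in Section~\ref{sec:tools}.

The ingredients have precedents. Shrinking the marks of a fixed marked Poisson process is how Lautensack and Zuyev \cite{LZ} pass from Laguerre to Voronoi tessellations. The coupling in \cite{GiWL26} also views the points, locally, as small vertical displacements of a homogeneous process. The rescaling of heights in the present model is noted in \cite[Remark~12]{BGT}, where it serves to describe the size of the heights. Counting Delaunay cells by integrating void probabilities goes back to Miles \cite{Miles}. What we add is to apply this count to the symmetric difference of the two coupled tessellations.

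The exact formula for the cell intensity plays no part in our proof. For completeness we derive it in Section~\ref{sec:proofexact}. The further results of \cite{BGT}, on the shape, volume and surface area of the hull and on second-order terms, are not treated here.

\section{Preliminaries}

\subsection{Notation}

Throughout, $d\ge2$. Let $\BB_R$ be the closed ball of radius $R$ about the origin of $\RR^{d-1}$, let $\kappa_{d-1}$ be the volume of $\BB_1$, and put $Q:=[0,1)^{d-1}$. The simplex spanned by $v_1,\dots,v_d\in\RR^{d-1}$ is $[v_1,\dots,v_d]$, and its volume is $\Delta(v_1,\dots,v_d)$. The symbol $\triangle$ denotes symmetric difference, and $\zeta^d_{\ne}$ is the set of $d$-tuples of distinct points of $\zeta$. We identify $\HH^d$ with $\RR^{d-1}\times(0,\infty)$, with volume element $y^{-d}\,\dint v\,\dint y$.

For a stationary random collection $\cT$ of simplices, called cells, the skeleton $\skel(\cT)$ is the union of their boundaries, and $\cF_k(\cT)$ is the set of their $k$-dimensional faces. With $b(F)$ the barycentre of $F$, consider the measure
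\begin{equation}\label{eq:Theta}
 \Theta_k^{\cT}(\,\cdot\,):=\EE\sum_{F\in\cF_k(\cT)}\one\{b(F)\in Q,\ F-b(F)\in\cdot\,\}
\end{equation}
on the non-empty compact subsets of $\RR^{d-1}$ with the Hausdorff metric. Its total mass is the \emph{$k$-face intensity}. Normalised to mass one, it is the law of the \emph{typical $k$-face}, which for $k=d-1$ is the \emph{typical cell}. Other choices of centre are dealt with in Remark~\ref{rem:centres}.

\subsection{Classical tools}\label{sec:tools}

Besides the mapping theorem for Poisson processes \cite[Theorem~5.1]{LP}, we need three facts.

The first is the Mecke equation \cite[Theorem~4.4]{LP}. If $\zeta$ is a Poisson process with diffuse $\sigma$-finite intensity measure $\mu$ and $f\ge0$ is measurable, then
\begin{equation}\label{eq:Mecke}
 \EE\sum_{x\in\zeta^d_{\ne}}f(x,\zeta)=\int\EE f\bigl(x,\zeta\cup\{x_1,\dots,x_d\}\bigr)\,\mu^d(\dint x).
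\end{equation}

Second, random closed sets $Z_n$ converge weakly to $Z$ in the Fell topology if $\PP(Z_n\cap K\ne\varnothing)\to\PP(Z\cap K\ne\varnothing)$ for all compact $K$, see \cite[Theorem~1.7.7]{Mol}.

The third only serves to write the limiting constant explicitly. The Poisson--Delaunay tessellation $\cD_\rho$ consists of the simplices spanned by $d$ points of a homogeneous Poisson process of intensity $\rho$ in $\RR^{d-1}$ whose open circumball contains no point of the process. Its face intensities $\xi_k^{\PD}(\rho)$ are positive, and by Miles' formula (\cite{Miles}, \cite[Equation~(10.31)]{SW}),
\begin{equation}\label{eq:Miles}
 \xi_{d-1}^{\PD}(\rho)=\rho\,\frac{2^d\pi^{\frac{d-2}{2}}}{d(d-1)^2}\,
 \frac{\Gamma\bigl(\frac{(d-1)^2+1}{2}\bigr)}{\Gamma\bigl(\frac{(d-1)^2}{2}\bigr)}
 \left(\frac{\Gamma(\frac{d+1}{2})}{\Gamma(\frac d2)}\right)^{d-1}.
\end{equation}

\section{Model and results}

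\subsection{The projected tessellation and a coupling}

For $\gamma,\lambda>0$ let $\eta_{\gamma,\lambda}$ be a Poisson process on the horoball $\RR^{d-1}\times[\lambda,\infty)$ with intensity measure $\gamma y^{-d}\,\dint v\,\dint y$. Any $d$ of its points $(v_i,y_i)$ with affinely independent $v_i$ lie on a unique hemisphere $\|v-w\|^2+y^2=t^2$. As in \cite{BGT}, the simplex $[v_1,\dots,v_d]$ is declared a cell of $\cD_{\gamma,\lambda}$ if the open halfball $\|v-w\|^2+y^2<t^2$ contains no point of $\eta_{\gamma,\lambda}$. We write $\xi_k(\gamma,\lambda)$ for the $k$-face intensity of $\cD_{\gamma,\lambda}$.

These hemispheres are hyperbolic hyperplanes, so the cells are the projected facets of the convex hull. Putting $h=y^2$ turns the halfballs into the paraboloids $h<t^2-\|v-w\|^2$, so $\cD_{\gamma,\lambda}$ is also a dual Poisson--Laguerre tessellation in the sense of \cite{GiWL}. The proofs below use only the definition by empty halfballs.

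Fix one Poisson process $\zeta$ on $M:=\RR^{d-1}\times[1,\infty)$ with intensity measure $\mu(\dint v,\dint r):=r^{-d}\,\dint v\,\dint r$, and put
\[
 \zeta_\lambda:=\{(v,\lambda r):(v,r)\in\zeta\},\qquad\lambda\ge0.
\]
For $\lambda>0$ and $y=\lambda r$ we have $r^{-d}\,\dint r=\lambda^{d-1}y^{-d}\,\dint y$, so $\zeta_\lambda$ has the law of $\eta_{\lambda^{d-1},\lambda}$. The process $\zeta_0$ is a homogeneous Poisson process in $\RR^{d-1}\times\{0\}$ of intensity $\int_1^\infty r^{-d}\,\dint r=1/(d-1)$.

Consider $x=((v_1,r_1),\dots,(v_d,r_d))\in M^d$ with affinely independent $v_i$. The remaining tuples form a $\mu^d$-null set, almost surely do not occur in $\zeta^d_{\ne}$, and are ignored. Put $S(x):=[v_1,\dots,v_d]$, and define $w_\lambda\in\RR^{d-1}$ and $t_\lambda>0$, both depending on $x$, by
\begin{equation}\label{eq:sphere}
 \|v_i-w_\lambda\|^2+\lambda^2r_i^2=t_\lambda^2,\qquad i=1,\dots,d.
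\end{equation}
Subtracting the first equation from the others gives
\[
 2\langle v_i-v_1,w_\lambda\rangle=\|v_i\|^2-\|v_1\|^2+\lambda^2(r_i^2-r_1^2),\qquad i=2,\dots,d.
\]
The matrix of this linear system is invertible and does not involve $\lambda$. Hence $w_\lambda$ and $t_\lambda$ are well defined and continuous in $\lambda\in[0,\infty)$. Finally, set
\begin{align*}
 A_\lambda(x)&:=\{(v,r)\in M:\|v-w_\lambda\|^2+\lambda^2r^2<t_\lambda^2\},\\
 \cT_\lambda&:=\{S(x):x\in\zeta^d_{\ne},\ \zeta\cap A_\lambda(x)=\varnothing\}.
\end{align*}
The condition $\zeta\cap A_\lambda(x)=\varnothing$ is the empty halfball condition for $\zeta_\lambda$ if $\lambda>0$, and the empty circumball condition for $\zeta_0$ if $\lambda=0$. Thus
\[
 \cT_\lambda\overset{d}{=}\cD_{\lambda^{d-1},\lambda}\quad(\lambda>0),\qquad\cT_0\overset{d}{=}\cD_{1/(d-1)}.
\]
The points of $\zeta$ almost surely have distinct $v$-coordinates, so each simplex $S(x)$ arises from exactly $d!$ tuples in $\zeta^d_{\ne}$.

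\subsection{The Poisson--Delaunay limit}

The following theorem contains Theorems~8 and~11 and Corollaries~13 and~14 of \cite{BGT}. Part (iii) is stated there for $k=d-1$ and with weak convergence.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $k\in\{0,\dots,d-1\}$. As $\lambda\downarrow0$, the following hold.
\begin{itemize}
\item[(i)] For every $R>0$,
\[
 \PP\bigl(\skel(\cT_\lambda)\cap\BB_R\ne\skel(\cT_0)\cap\BB_R\bigr)\longrightarrow0.
\]
Moreover, $\skel(\cD_{\lambda^{d-1},\lambda})$ converges weakly to $\skel(\cD_{1/(d-1)})$ as a random closed set.
\item[(ii)] We have $\xi_k(\lambda^{d-1},\lambda)\to\xi_k^{\PD}(\frac1{d-1})$. In particular,
\[
 \xi_{d-1}(\lambda^{d-1},\lambda)\longrightarrow\frac{2^d\pi^{\frac{d-2}{2}}}{d(d-1)^3}\,
 \frac{\Gamma\bigl(\frac{(d-1)^2+1}{2}\bigr)}{\Gamma\bigl(\frac{(d-1)^2}{2}\bigr)}
 \left(\frac{\Gamma(\frac{d+1}{2})}{\Gamma(\frac d2)}\right)^{d-1}.
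\]
\item[(iii)] The law of the typical $k$-face of $\cD_{\lambda^{d-1},\lambda}$ converges in total variation to that of $\cD_{1/(d-1)}$.
\end{itemize}
\end{theorem}

All three parts come from one estimate.

\begin{proposition}\label{prop:key}
For $R>0$ let $N_\lambda(R):=\#\{S\in\cT_\lambda\triangle\cT_0:S\cap\BB_R\ne\varnothing\}$. Then
\[
 \lim_{\lambda\downarrow0}\EE N_\lambda(R)=0.
\]
Also, the expected number of cells of $\cT_\lambda$ meeting $\BB_R$ is bounded uniformly in $\lambda\in[0,1]$.
\end{proposition}

\subsection{The cell intensity at fixed parameters}

As a complement we record the formula of \cite[Theorem~4]{BGT}. For $0<s<1$ put
\begin{align*}
 a(s)&:=\frac{\kappa_{d-1}}{2}\int_0^su^{\frac{d-1}{2}}(1-u)^{-\frac{d+1}{2}}\,\dint u
 =\frac{\kappa_{d-1}}{d+1}\,s^{\frac{d+1}{2}}\,{}_2F_1\bigl(\tfrac{d+1}{2},\tfrac{d+1}{2};\tfrac{d+3}{2};s\bigr),\\
 I_d(s)&:=\int_{(\BB_{\sqrt s})^d}\Delta(z_1,\dots,z_d)\prod_{i=1}^d(1-\|z_i\|^2)^{-\frac{d+1}{2}}\,\dint z_i.
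\end{align*}
The hypergeometric form of $a(s)$ follows by integrating the binomial series term by term.

\begin{proposition}\label{prop:exact}
For all $\gamma,\lambda>0$,
\[
 \xi_{d-1}(\gamma,\lambda)=\frac{\gamma^d\lambda^{1-d}}{2d}\int_0^1(1-s)^{\frac{d-3}{2}}e^{-\gamma a(s)}I_d(s)\,\dint s.
\]
\end{proposition}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $\lambda\in[0,1]$, and let $p_\lambda(x)$ be the probability that exactly one of the sets $A_\lambda(x)$ and $A_0(x)$ contains no point of $\zeta$. By \eqref{eq:sphere}, the entries of $x$ lie in neither set. The Mecke equation \eqref{eq:Mecke} therefore gives
\begin{equation}\label{eq:EN}
 \EE N_\lambda(R)=\frac1{d!}\int_{M^d}\one\{S(x)\cap\BB_R\ne\varnothing\}\,p_\lambda(x)\,\mu^d(\dint x).
\end{equation}

\paragraph{Step 1: The integrand tends to zero.}
Fix $x$. By continuity of $w_\lambda$ and $t_\lambda$, the indicator of $A_\lambda(x)$ converges to that of $A_0(x)$ at every $(v,r)$ with $\|v-w_0\|\ne t_0$, hence $\mu$-almost everywhere. For the same reason, all $A_\lambda(x)$ with $\lambda\in[0,1]$ lie in one cylinder $\BB_L\times[1,\infty)$, which has finite $\mu$-measure. By bounded convergence,
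\[
 p_\lambda(x)\le\PP\bigl(\zeta\cap(A_\lambda(x)\triangle A_0(x))\ne\varnothing\bigr)
 \le\mu\bigl(A_\lambda(x)\triangle A_0(x)\bigr)\longrightarrow0.
\]

\paragraph{Step 2: An integrable majorant.}
Let $D$ be the diameter of $S(x)$. By \eqref{eq:sphere} we have $t_\lambda\ge D/2$. If $D\ge8$, then
\[
 \{(v,r):\|v-w_\lambda\|\le D/4,\ 1\le r\le2\}\subset A_\lambda(x),
\]
because on this set $\|v-w_\lambda\|^2+\lambda^2r^2\le D^2/16+4<D^2/4$. The set has $\mu$-measure $\kappa_{d-1}(D/4)^{d-1}\int_1^2r^{-d}\,\dint r\ge cD$, where $c>0$ depends only on $d$. Thus $\mu(A_\lambda(x))\ge c(D-8)$, whatever the value of $D$.

If $S(x)$ meets $\BB_R$, then $\|v_i\|\le R+D$ for every $i$, and so $D\ge\frac1d\sum_i\|v_i\|-R$. For such $x$ and all $\lambda\in[0,1]$ it follows that
\begin{equation}\label{eq:void}
 \PP\bigl(\zeta\cap A_\lambda(x)=\varnothing\bigr)=e^{-\mu(A_\lambda(x))}
 \le e^{c(R+8)}\prod_{i=1}^de^{-c\|v_i\|/d}=:g(x).
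\end{equation}
The function $g$ is $\mu^d$-integrable, since $\mu$ is the product of Lebesgue measure and a finite measure.

\medskip
Applying \eqref{eq:void} at $\lambda$ and at $0$ bounds the integrand in \eqref{eq:EN} by $2g$. By Step~1 and dominated convergence, $\EE N_\lambda(R)\to0$. By \eqref{eq:Mecke} and \eqref{eq:void}, the expected number of cells of $\cT_\lambda$ meeting $\BB_R$ is at most $\int g\,\dint\mu^d<\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\lambda\in[0,1]$. By the last assertion of Proposition~\ref{prop:key}, $\cT_\lambda$ is almost surely locally finite, so its skeleton is closed, and its face intensities are finite.

If $N_\lambda(R)=0$, the same cells of $\cT_\lambda$ and $\cT_0$ meet $\BB_R$, and the skeletons agree there. The probability in (i) is thus at most $\EE N_\lambda(R)$, which tends to zero. In particular, the probabilities of hitting any given compact set converge, and weak convergence follows. This proves (i).

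Next, note that $Q\subset\BB_d$. Suppose that $F\in\cF_k(\cT_\lambda)\triangle\cF_k(\cT_0)$ and $b(F)\in Q$. Then $F$ is a face of a cell that belongs to only one of $\cT_\lambda$ and $\cT_0$. This cell contains $b(F)$, so it is counted by $N_\lambda(d)$. Each cell has $\binom d{k+1}$ faces of dimension $k$. Hence, by \eqref{eq:Theta},
\[
 \sup_{E\text{ Borel}}\bigl|\Theta_k^{\cT_\lambda}(E)-\Theta_k^{\cT_0}(E)\bigr|
 \le\binom d{k+1}\,\EE N_\lambda(d)\longrightarrow0.
\]
Taking for $E$ the whole space gives (ii), the explicit value being \eqref{eq:Miles} with $\rho=1/(d-1)$. Dividing the measures by their total masses, which converge to a positive limit, gives (iii).\qed

\begin{remark}\label{rem:centres}
The use of barycentres is immaterial. Attach to each cell $S$ a centre $z$ that is a measurable, translation-covariant function of its $d$ generating points. For measurable $f\ge0$, stationarity gives
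\[
 \EE\sum_S\one\{z\in Q,\ b(S)\in Q+j\}f(S-z)=\EE\sum_S\one\{z\in Q-j,\ b(S)\in Q\}f(S-z).
\]
Summing over $j\in\mathbb Z^{d-1}$ yields the standard identity
\begin{equation}\label{eq:centres}
 \EE\sum_S\one\{z\in Q\}f(S-z)=\EE\sum_S\one\{b(S)\in Q\}f(S-z).
\end{equation}
With $f=1$ we see that the cell intensity does not depend on $z$. It therefore agrees with the one in \cite{BGT}, where $z$ is the centre of the hemisphere.

If $z$ is a function of $S$ alone, \eqref{eq:centres} shows that the corresponding typical cell is the image of ours under $S\mapsto S-z(S)$, so it also converges in total variation. For $z=w_\lambda$ it converges weakly. Indeed, let $f$ be bounded and continuous. Summing over $\cT_0$ instead of $\cT_\lambda$ changes the right-hand side of \eqref{eq:centres} by at most $\|f\|_\infty\EE N_\lambda(d)$, and in the sum over $\cT_0$ dominated convergence applies to $f(S-w_\lambda)\to f(S-w_0)$.
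\end{remark}

\subsection{Proof of Proposition~\ref{prop:exact}}\label{sec:proofexact}

We use the same change of variables as \cite{BGT}, where it is taken from \cite{GKT22}. Carried out in two stages, it needs only a $d\times d$ determinant. The part of a halfball of radius $t>\lambda$ above height $\lambda$ has hyperbolic volume
\[
 \kappa_{d-1}\int_\lambda^t(t^2-y^2)^{\frac{d-1}{2}}y^{-d}\,\dint y=a(s),\qquad s:=1-\lambda^2/t^2,
\]
by the substitution $u=1-y^2/t^2$. Let $w$ and $t$ be the centre and radius of the hemisphere through the points $(v_i,y_i)$. By \eqref{eq:centres} and \eqref{eq:Mecke},
\[
 \xi_{d-1}(\gamma,\lambda)=\frac{\gamma^d}{d!}\int\one\{w\in Q\}\,e^{-\gamma a(s)}\prod_{i=1}^d\one\{y_i\ge\lambda\}\,y_i^{-d}\,\dint y_i\,\dint v_i.
\]
First keep the $v_i$ fixed and pass from $(y_1,\dots,y_d)$ to $(t,w)$. From $y_i^2=t^2-\|v_i-w\|^2$ we get $y_i\,\dint y_i=t\,\dint t+\langle v_i-w,\dint w\rangle$, so
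\[
 \prod_{i=1}^dy_i\,\dint y_i=t\,(d-1)!\,\Delta(v_1,\dots,v_d)\,\dint t\,\dint w.
\]
Then keep $(t,w)$ fixed and put $v_i=w+tz_i$. Now $y_i=t(1-\|z_i\|^2)^{1/2}$, the condition $y_i\ge\lambda$ reads $\|z_i\|^2\le s$, and the total power of $t$ is $1+(d-1)+d(d-1)-d(d+1)=-d$. Integrating over $w\in Q$ and the $z_i$ leaves
\[
 \xi_{d-1}(\gamma,\lambda)=\frac{\gamma^d}{d}\int_\lambda^\infty e^{-\gamma a(s)}I_d(s)\,t^{-d}\,\dint t.
\]
Since $t^{-d}\,\dint t=\frac12\lambda^{1-d}(1-s)^{\frac{d-3}{2}}\,\dint s$, the formula follows.\qed

\end{document}
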